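\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand\J{\mathbb J}
\newcommand\Z{\mathbb Z}
\newcommand\Fq{\mathbb F_q}
\newcommand\kk{\mathbf k}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\fg{\mathfrak g}
\newcommand\fv{\mathfrak v}
\newcommand\tW{\tilde W}
\newcommand\ld{\lambda}
\newcommand\vp{\varpi}
\newcommand\Y{X_*(T)}
\newcommand\Asm{\cA^{\mathrm{sm}}}
\newcommand\Spar{\cS^{\mathrm{par}}}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand\thethm{\Alph{thm}}
\numberwithin{equation}{section}

\begin{document}
\title{Parahoric $\J$-strata and Small Cocharacters\\ via Lang's Theorem}
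\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shimada showed that the $\J$-strata with parahoric stabilizers in a basic minuscule affine Deligne-Lusztig variety are classified by small cocharacters.
We give a short proof of this theorem, and of the accompanying description of the strata, from Lang's theorem and the structure of an Iwahori subgroup.
We also prove that Shimada's map $\flat$ on small cocharacters is bijective in every Dynkin type.
This gives his numerical identity without any counting.
\end{abstract}

\section{Introduction}

Through Rapoport-Zink uniformization \cite{RZ}, many questions about the basic locus of a Shimura variety become questions about a basic affine Deligne-Lusztig variety with minuscule cocharacter.
Chen and Viehmann \cite{CV} cut such a variety into locally closed pieces called $\J$-strata.
Their construction recovers the semi-module stratification and, by \cite{Go} and \cite{Sh2}, the Bruhat-Tits stratification.
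Shimada \cite{Sh} refined the definition slightly and classified the strata whose stabilizer is parahoric.
The classification has since been applied to Oort's conjecture \cite{ST}.
Our aim is to give a short and self-contained proof of it.

Fix a non-archimedean local field $F$ with uniformizer $\vp$ and residue field $\Fq$ of characteristic $p$.
Write $L$ for its completed maximal unramified extension, $\cO$ for the ring of integers of $L$, and $\sigma$ for the Frobenius.
Let $G\supset B\supset T$ be a connected reductive group, a Borel subgroup and a maximal torus over the ring of integers of $F$.
They determine the root system $\Phi\supset\Phi_+$, the Weyl group $W_0$, the Iwahori-Weyl group $\tW=\Y\rtimes W_0=W_a\rtimes\Omega$, and the standard Iwahori subgroup $I$ of $K=G(\cO)$ (cf.\ \S\ref{notation}).
Throughout, \emph{$\Phi$ is irreducible, $\mu$ is a dominant minuscule cocharacter, and $b$ is a lift of an element of $\Omega$} such that
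$$X_\mu(b)=\{gK\in G(L)/K\mid g^{-1}b\sigma(g)\in K\vp^\mu K\}$$
is non-empty.
These are the hypotheses of the main theorem of \cite{Sh}.

Put $\phi=b\sigma$.
It acts on $\Y$ by an affine transformation, and on $G(L)$ and $\tW$ by $g\mapsto b\sigma(g)b^{-1}$.
The group $\J=G(L)^\phi$ acts on $X_\mu(b)$.
For $\ld\in\Y$ put $[\ld]=\vp^\ld K$ and $X^\ld=X_\mu(b)\cap I[\ld]$.
A point $x\in X_\mu(b)$ defines a function $f_x\colon\J\to\Y$ by
$$j^{-1}x\in I[f_x(j)].$$
The \emph{$\J$-strata} are the non-empty fibers of $x\mapsto f_x$.
They are permuted by $\J$.
A stratum is called (\emph{standard}) \emph{parahoric} if its stabilizer is a (standard) parahoric subgroup of $\J$, and $\Spar$ is the set of parahoric strata.

For $\alpha\in\Phi$, let $\ld_\alpha$ be $\langle\alpha,\ld\rangle-1$ or $\langle\alpha,\ld\rangle$ according as $\alpha$ is positive or negative.
Let $\Pi$ consist of the highest root and the negatives of the simple roots.
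The linear part of $\phi$ permutes $\Pi$.
Put $\ld^\natural=\phi\ld-\ld$ and $\cA=\{\ld\in\Y\mid\ld^\natural\in W_0\mu\}$.
Following Nie \cite{Nie} and Shimada, call $\ld\in\cA$ \emph{small} if every orbit in $\Pi$ contains a root $\alpha$ with $\ld_\alpha\le0$.
Let $\Asm$ be the set of small cocharacters.

\begin{thm}[{\cite[Theorems A and 4.6]{Sh}; cf.\ \S\ref{parahoric}}]\label{A}
For $\ld\in\cA$, each of the following statements implies the others:
\begin{enumerate}[(1)]
\item $\ld$ is small;
\item $X^\ld$ is irreducible;
\item $X^\ld$ contains a standard parahoric stratum;
\item $X^\ld$ contains exactly one standard parahoric stratum $S_\ld$.
\end{enumerate}
Two standard parahoric strata in the same $\J$-orbit lie in the same $\Omega^\phi$-orbit.
Hence $\J S_\ld\mapsto\Omega^\phi\ld$ is a bijection $\J\backslash\Spar\xrightarrow{\sim}\Omega^\phi\backslash\Asm$.
\end{thm}

Let $R(\ld)=\{\alpha\in\Phi\mid\langle\alpha,\ld^\natural\rangle=-1,\ \ld_\alpha\ge1\}$, and let $\Pi(\ld)$ be the union of those orbits in $\Pi$ all of whose members satisfy $\ld_\alpha\ge0$.

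\begin{thm}[{\cite[Theorem B]{Sh}; cf.\ \S\ref{parahoric}}]\label{B}
For small $\ld$, the stratum $S_\ld$ is open in $X^\ld$.
It is (the perfection of) a smooth irreducible quasi-affine variety of dimension $\sharp R(\ld)$.
The standard parahoric subgroup of $\J$ of type $\Pi(\ld)$ is the stabilizer of both $S_\ld$ and $\overline{X^\ld}$.
\end{thm}

The proof in \cite{Sh} is built on the work of Nie.
It takes from \cite{Nie} the dimension of $X^\ld$, the transitivity of $I\cap\J$ on its components, and lemmas on the behavior of $R(\ld)$ under reflections.
It combines these with an induction on Demazure products that splits into several cases.
The main geometric step, $(1)\Rightarrow(2)$, is also imported: \cite[Proposition 3.4]{Sh} refers to an argument that Nie gave for top-dimensional $X^\ld$.

We quote no result on affine Deligne-Lusztig varieties.
Our proof has three steps.
\begin{itemize}
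\item If $I_\ld$ is the stabilizer of $[\ld]$ in $I$, then $X^\ld$ is the image of the Lang covering $\{g\in I\mid g^{-1}\phi(g)\in I_\ld\}$.
\item For small $\ld$ this covering is connected.
Apart from the torus, its Galois group is a pro-$p$ group, so we may work modulo commutators.
What remains is accounted for by root subgroups of $I_\ld$.
\item If $f_x$ is invariant under $I\cap\J$, then it is determined by $f_x(1)$, and $f_x(1)$ is small.
This comes down to one lemma about a single $\phi$-orbit of simple affine roots.
\end{itemize}
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$ then form a circle, so the separate proof of $(2)\Rightarrow(1)$ in \cite{Sh} is not needed either.

Several ideas come from earlier work.
Proving irreducibility by computing the stabilizer of a component is classical for Deligne-Lusztig varieties \cite{Lu,BR}, and was carried over to the affine setting in \cite{XZ,Nie}.
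Proposition \ref{lang} is essentially \cite[Proposition 2.9]{Nie}, and Lemma \ref{finite} is a case of the finiteness theorem of \cite{CV,Go}, proved by a short form of G\"ortz's argument.
Lemma \ref{nonsmall} is \cite[Lemma 4.4]{Sh} with a different proof.
The recursion in Proposition \ref{rigid} restates \cite[Proposition 4.3]{Sh}, and we keep Shimada's idea of comparing two cosets in one double coset.

Shimada also compared $\Asm$ with the Weyl group orbit of $\mu$.
Define $\epsilon_\ld\in W_0$ by $\epsilon_\ld\Phi_+=\{\alpha\mid\ld_\alpha\ge0\}$, and put $\ld^\flat=\epsilon_\ld^{-1}\ld^\natural$.
Write $\nu^\diamond$ for the $\sigma$-average of $\nu$, $\nu_b$ for the Newton point of $b$, and $\nu\le\nu'$ if $\nu'-\nu$ lies in the cone spanned by the positive coroots.

\begin{thm}[cf.\ \S\ref{numerical}]\label{C}
The map $\ld\mapsto\ld^\flat$ induces a bijection
$$\flat\colon\Omega^\phi\backslash\Asm\xrightarrow{\sim}\{\nu\in W_0\mu\mid\nu^\diamond\le\nu_b\}.$$
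\end{thm}

In \cite[Theorem 5.1]{Sh}, the two sides are shown to have equal cardinality by counting them type by type, with a computer in the exceptional cases.
Bijectivity is proved there for the split types $A$ and $C$, by reduction to the invertibility of the sweep map \cite{TW}, and for the cases of Coxeter type.
It is left open in general.
Our proof iterates a distance-decreasing map of a Weyl chamber, an idea used in type $A$ by McCammond, Thomas and Williams \cite{MTW}.
We do not revisit the result of \cite{Sh} on weakly fully Hodge-Newton decomposable pairs.

After the preliminaries in \S\ref{preliminaries}, we prove irreducibility in \S\ref{small} and Theorems \ref{A} and \ref{B} in \S\ref{strata}.
The last section proves Theorem \ref{C} and is not needed for the other two.

\section{Preliminaries}\label{preliminaries}

Varieties are identified with their points over $\kk=\overline{\mathbb F}_q$.
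In mixed characteristic they are taken up to perfection, and ``smooth'' means ``the perfection of a smooth variety''.
The facts listed in \S\ref{notation} and \S\ref{iwahori} are standard consequences of Bruhat-Tits theory and Lang's theorem; see \cite{KP,MP}.

\subsection{Notation}\label{notation}

Let $V$ be the quotient of $\Y_{\mathbb R}$ by its central subspace, with an inner product invariant under $W_0$ and $\sigma$.
The group $\tW\rtimes\langle\sigma\rangle$ acts on $\Y$ and on $V$, with $\vp^\ld$ acting as translation by $\ld$.
An affine root $a=(\alpha,k)\in\Phi\times\Z$ is the function $v\mapsto k-\langle\alpha,v\rangle$ on $V$.
Its root subgroup $U_a=U_\alpha(\vp^k\cO)$ fixes $[\ld]$ if and only if $a(\ld)\ge0$.

Let $h$ be the Coxeter number, $\rho^\vee$ the half sum of the positive coroots, and $e=\rho^\vee/h\in V$.
This point lies in the base alcove and is fixed by $\Omega$, $\sigma$ and $\phi$.
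The height $\hgt(a)=h\,a(e)$ is an integer not divisible by $h$, and we write $a>0$ if it is positive.
The group $I$ is generated by $T(\cO)$ and the $U_a$ with $a>0$.
The stabilizer $I_\ld$ of $[\ld]$ in $I$ is generated by $T(\cO)$ and the $U_a$ with $a>0$ and $a(\ld)\ge0$.
In particular, it is connected.

The set $\Delta$ of simple affine roots consists of the functions $\ld\mapsto-\ld_\alpha$ for $\alpha\in\Pi$.
We use this to regard $\Pi(\ld)$ as a subset of $\Delta$.
The elements of $\Delta$ have height $1$, and a positive linear combination of them is the constant $1$.
So at every point of $V$ at least one of them is positive.
An \emph{orbit} means a $\phi$-orbit $\Sigma\subseteq\Delta$, and it is \emph{proper} if $\Sigma\ne\Delta$.

For $J\subsetneq\Delta$, let $W_J$ be the finite group generated by the reflections $s_a$ with $a\in J$, and let $w_J$ be its longest element.
Call $\ld$ \emph{$J$-dominant} (resp.\ \emph{$J$-antidominant}) if $a(\ld)\ge0$ (resp.\ $\le0$) for all $a\in J$.
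Each $W_J$-orbit in $\Y$ has exactly one $J$-antidominant element.
It is the unique element of the orbit that maximizes $d(\ld)=\|\ld-e\|$.
The multiplication rules for Iwahori double cosets give
\begin{align}
Iw_JI[\ld]&=I[w_J\ld]\quad\text{if $\ld$ is $J$-dominant},\label{B1}\\
IW_JI[\ld]&=\textstyle\bigcup_{u\in W_J}I[u\ld],\label{B2}\\
IwI[\ld]&\subseteq\textstyle\bigcup_{u\le\vp^\ld}I[wu(0)]\quad\text{for all $w\in\tW$},\label{B3}
\end{align}
where the last union refers to the Bruhat order.

\subsection{The Iwahori Subgroup and the Lang Map}\label{iwahori}

For $n\ge1$, let $I_n$ be generated by the $U_a$ with $\hgt(a)\ge n$ and the kernel of $T(\cO)\to T(\cO/\vp^{\lceil n/h\rceil})$.
This is the Moy-Prasad filtration at $e$.
The $I_n$ are $\phi$-stable normal subgroups of $I=T(\cO)I_1$, and $[I_m,I_n]\subseteq I_{m+n}$.

The quotient $\fg_n=I_n/I_{n+1}$ is a $\kk$-vector space on which $\phi$ acts semilinearly, so $\fg_n=\fg_n^\phi\otimes_{\Fq}\kk$.
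If $h\mid n$, it is the image of $T(\cO)\cap I_n$.
Otherwise it is the direct sum of the lines $\fg_a=U_a/U_{a+1}$ with $\hgt(a)=n$.
Commutators induce $\kk$-bilinear maps $\fg_m\times\fg_n\to\fg_{m+n}$.
By Chevalley's commutator formula, positive affine roots $a=(\alpha,k)$ and $a'=(\alpha',k')$ satisfy
\begin{equation}\label{chev}
[\fg_a,\fg_{a'}]=\fg_{a+a'}\quad\text{if $\alpha'+\alpha\in\Phi$ and $\alpha'-\alpha\notin\Phi$.}
\end{equation}

If $h\mid N$, then $H=I/I_N$ is a smooth connected affine group with Frobenius $\phi$, namely a Greenberg transform of the Iwahori group scheme of $\J$.
By Lang's theorem, $\cL(g)=g^{-1}\phi(g)$ defines a finite \'etale Galois covering $H\to H$, with group $H^\phi$ acting on the left.
The map $\cL$ is likewise surjective on every closed connected $\phi$-stable subgroup of $I$.
Thus $\phi$-fixed elements lift to $\phi$-fixed elements along surjections with connected kernel.

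Every $w\in\tW^\phi=W_a^\phi\rtimes\Omega^\phi$ has a lift in $\J$, which we also call $w$, and
\begin{equation}\label{J1}
\J=\bigsqcup_{w\in\tW^\phi}I^\phi wI^\phi,\qquad \J\cap IwI=I^\phi wI^\phi,\qquad\sharp(I^\phi wI^\phi/I^\phi)=q^{\ell(w)}.
\end{equation}
The descent set of an element of $W_a^\phi$ is a union of proper orbits.
Hence $W_\Sigma^\phi=\{1,w_\Sigma\}$ for a proper orbit $\Sigma$, and every $w\in W_a^\phi$ is a product $w_{\Sigma_1}\cdots w_{\Sigma_r}$ in which the $\Sigma_i$ are proper orbits and the lengths add.
We call this a \emph{reduced product}.

\subsection{Affine Deligne-Lusztig Varieties as Lang Preimages}

Since $\mu$ is minuscule, every $\ld\in\cA$ and every affine root $a$ satisfy
\begin{equation}\label{step}
|a(\ld)-(\phi a)(\ld)|=|(\phi a)(\phi\ld)-(\phi a)(\ld)|\le1.
\end{equation}

\begin{prop}\label{lang}
The set $X^\ld$ is non-empty if and only if $\ld\in\cA$.
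In that case
$$X^\ld=\{g[\ld]\mid g\in I,\ \cL(g)\in I_\ld\},$$
and $X^\ld$ is smooth of dimension $\sharp R(\ld)$.
\end{prop}
\begin{proof}
For $g\in I$, the point $g[\ld]$ lies in $X_\mu(b)$ if and only if $\cL(g)[\phi\ld]\in\vp^\ld K[\mu]$.
As $\mu$ is minuscule, $K[\mu]$ is a flag variety on which $K$ acts through $G(\kk)$.
The image of $\vp^{-\ld}I_\ld\vp^\ld$ in $G(\kk)$ is a Borel subgroup containing $T(\kk)$.
So the Bruhat decomposition gives
$$\vp^\ld K[\mu]=\bigsqcup_{\nu\in W_0\mu}I_\ld[\ld+\nu].$$
Only a term with $\ld+\nu=\phi\ld$ can contain $\cL(g)[\phi\ld]$.
Hence $g[\ld]\in X_\mu(b)$ if and only if $\ld\in\cA$ and $\cL(g)\in I_\ld I_{\phi\ld}=I_\ld\phi(I_\ld)$.
If $\cL(g)=y\phi(z)$ with $y,z\in I_\ld$, then $\cL(gz^{-1})=zy\in I_\ld$.
This proves the first two assertions.

Choose $H=I/I_N$ with $I_N\subseteq I_\ld$, and let $A=I_\ld/I_N$.
The preimage of $X^\ld$ under $H\to H/A=I[\ld]$ is $\cL^{-1}(A\phi(A))$.
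It is \'etale over the smooth double coset $A\phi(A)$.
So $X^\ld$ is smooth of dimension $\dim\phi(A)/(A\cap\phi(A))$, which is the number of $a>0$ with $a(\ld)<0\le a(\phi\ld)$.
Since $\ld^\natural$ is minuscule, these are the affine roots $(\alpha,\langle\alpha,\ld\rangle-1)$ with $\alpha\in R(\ld)$.
\end{proof}

\section{Small Cocharacters}\label{small}

Fix $\ld\in\cA$.
Call an affine root $c>0$ \emph{good} if $(\phi^ic)(\ld)\ge0$ for some $i$.
Then $\ld$ is small exactly when all simple affine roots are good.

\subsection{Roots That Are Not Good}

The next lemma will show that, for small $\ld$, a root that is not good comes from commutators.

\begin{lemm}\label{roots}
Let $\ld$ be small, and let $c>0$ be an affine root that is not good.
Then there is $a\in\Delta$ for which one of the following holds:
\begin{enumerate}[(i)]
\item $c-a$ is a positive affine root and $[\fg_a,\fg_{c-a}]=\fg_c$;
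\item $a$, $c-2a$, $c-a$ and $c$ are positive affine roots forming a positive system of type $C_2$.
They are fixed by $\phi^2$, we have $\phi c\ne c$, and the group $E=U_aU_{c-2a}U_{c-a}U_c$ commutes with $\phi(E)$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $\phi$ acted trivially on $\Delta$, all positive affine roots would be non-negative at $\ld$.
So $\phi$ is a non-trivial automorphism of the affine Dynkin diagram, and $\Phi$ is not of type $F_4$ or $G_2$.

Write $c=(\gamma,k)$.
As $c$ is a non-negative combination of $\Delta$, some $a=(\alpha,k')\in\Delta$ has $m=\langle\gamma,\alpha^\vee\rangle>0$.
We have $\gamma\ne\alpha$, since otherwise $c-a$ would be a non-negative constant and $c$ would be good.
So $c-ma=s_ac$ is positive.
If $m=1$, then $\gamma-2\alpha\notin\Phi$, and (i) holds by \eqref{chev}.

Otherwise $m=2$, $\alpha$ is short, $\gamma$ is long, and $\Phi$ has type $B_l$ or $C_l$.
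The affine diagram then has only one non-trivial automorphism.
We use the usual coordinates $x_1,\dots,x_l$ on $V$.

In type $B_l$, the set $\Delta$ consists of $1-x_1-x_2$, the $x_j-x_{j+1}$ and $x_l$.
The map $\phi$ sends $x_1$ to $1-x_1$ and fixes the other coordinates.
Applying \eqref{step} to $x_1$ gives $x_1(\ld)\in\{0,1\}$, and smallness then gives $1\ge x_2(\ld)\ge\dots\ge x_l(\ld)\ge0$.
Here $a=x_l$, so $c$ is $x_l+x_i+k$ with $k\ge0$ or $x_l-x_i+k$ with $k\ge1$.
Thus $c(\ld)\ge0$, a contradiction.

In type $C_l$, the set $\Delta$ consists of $1-2x_1$, the $x_j-x_{j+1}$ and $2x_l$, and $\phi x_j=\frac12-x_{l+1-j}$.
Here $a=x_i-x_{i+1}$ for some $i$, and $c$ is $2x_i+k$ or $-2x_{i+1}+k$.
Replacing $(a,c)$ by $(\phi a,\phi c)$ exchanges the two forms, so we may assume $c=2x_i+k$ with $k\ge0$.
If $\{i,i+1\}$ and $\{l-i,l+1-i\}$ are disjoint, then (ii) holds.
If not, then $l$ is $2i-1$, $2i$ or $2i+1$, and $x_i-x_{l+1-i}$ is respectively $0$, $a=\phi a$ or $a+\phi a$.
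Its value at $\ld$ is at least $-1$, by \eqref{step} and because $a$ is good.
Hence $c+\phi c=2k+1+2(x_i-x_{l+1-i})$ is at least $-1$ at $\ld$.
So $c$ is good, a contradiction.
\end{proof}

\begin{rema}
The last two paragraphs matter only for $p=2$.
When $m=2$, the structure constant of $\fg_a\times\fg_{c-a}\to\fg_c$ is $\pm2$, so (i) always holds for odd $p$.
\end{rema}

\subsection{Irreducibility}

\begin{prop}\label{irr}
If $\ld$ is small, then $X^\ld$ is irreducible.
\end{prop}
\begin{proof}
Let $H\supseteq A$ be as in the proof of Proposition \ref{lang}, and put $H_n=I_n/I_N$.
The variety $Y=\cL^{-1}(A)\subseteq H$ is smooth and maps onto $X^\ld$, so it is enough to show that $Y$ is connected.
Since $A$ is connected, $H^\phi$ permutes the components of $Y$ transitively.
The stabilizer of the component $Y^\circ$ through $1$ is $\Gamma=H^\phi\cap Y^\circ$.
We must show that $\Gamma=H^\phi$.

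The image of $T(\cO)$ is connected and lies in $Y$, so $\Gamma$ contains the image of $T(\cO)^\phi$.
It remains to prove $\Gamma\supseteq H_1^\phi$.
A subgroup of a nilpotent group that surjects onto the abelianization is the whole group.
So it suffices to prove that
$$\Gamma'=(\Gamma\cap H_1^\phi)\,[H_1^\phi,H_1^\phi]$$
equals $H_1^\phi$.
For this we show, for each $1\le n<N$, that the image $M$ of $\Gamma'\cap H_n$ in $\fg_n^\phi$ is all of $\fg_n^\phi$.

If $h\mid n$, the elements of $T(\cO)^\phi$ suffice.
Let $h\nmid n$, and let $M_0$ be the largest $\Fq$-subspace contained in the additive group $M$.
As $\fg_n=\fg_n^\phi\otimes\kk$, we need only show that $\fg_c\subseteq\kk M_0$ for every $c$ of height $n$.
Put $\fv=\sum_i\fg_{\phi^ic}$.
Note that $\fv^\phi\subseteq M$ implies $\fg_c\subseteq\kk M_0$.

\emph{Suppose that $c$ is good.}
Replacing $c$ by some $\phi^ic$ does not change $\fv$, so assume $U_c\subseteq I_\ld$.
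The Teichm\"uller lift of $\fg_c$ to $U_c$ gives a curve $Z\subseteq A\cap H_n$ through $1$ that maps isomorphically onto $\fg_c$.
Reduction modulo $H_{n+1}$ is a morphism
$$\{g\in H_n\mid\cL(g)\in Z\}\longrightarrow\{v\in\fg_n\mid\phi v-v\in\fg_c\}$$
of finite \'etale coverings of $Z\cong\fg_c$.
It therefore maps the component through $1$ onto the component through $0$.
If $r$ is the size of the $\phi$-orbit of $c$, the latter component is the curve
$$\{z+\phi z+\dots+\phi^{r-1}z\mid z\in\fg_c\},$$
which contains $\fv^\phi$.
So each $v\in\fv^\phi$ lifts to some $g\in Y^\circ\cap H_n$ with $\cL(g)\in Z$.
Since $\cL(g)$ reduces to $\phi v-v=0$, we get $\cL(g)=1$ and $g\in\Gamma$.
Thus $\fv^\phi\subseteq M$.

\emph{Suppose that $c$ is as in Lemma \ref{roots} (i).}
Elements of $\fg_1^\phi$ and $\fg_{n-1}^\phi$ lift to $H_1^\phi$ and $H_{n-1}^\phi$.
So $M$ contains the additive span of $[\fg_1^\phi,\fg_{n-1}^\phi]$.
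By bilinearity, this is an $\Fq$-subspace whose $\kk$-span contains $[\fg_1,\fg_{n-1}]\supseteq\fg_c$.

\emph{Suppose that $c$ is as in Lemma \ref{roots} (ii).}
By Lang's theorem we can choose parametrizations $u_1,u_2$ of $U_a,U_{c-2a}$ by $\cO$ that intertwine $\sigma^2$ with $\phi^2$.
Chevalley's formula reads $[u_1(s),u_2(t)]=u_3(st)u_4(s^2t)$, where $u_3,u_4$ are parametrizations of $U_{c-a},U_c$ with the same property.
Hence
$$[u_1(s),u_2(t)]\,[u_1(1),u_2(st)]^{-1}=u_4\bigl((s^2-s)t\bigr).$$
The ring $\cO^{\sigma^2}$ has residue field $\mathbb F_{q^2}$, so it contains an $s$ for which $s^2-s$ is a unit.
Therefore $U_c^{\phi^2}$ lies in the commutator subgroup of $E^{\phi^2}$.
Since $E$ commutes with $\phi(E)$, the map $g\mapsto g\phi(g)$ is a homomorphism $E^{\phi^2}\to H_1^\phi$.
It sends $U_c^{\phi^2}$ to a subgroup of $\Gamma'\cap H_n$ with image $\fv^\phi$ in $\fg_n$.
Thus $\fv^\phi\subseteq M$.
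\end{proof}

If $\ld$ is not small, then all roots in some orbit $\Sigma$ are negative at $\ld$, and such an orbit is proper.

\begin{lemm}\label{nonsmall}
If all roots in the orbit $\Sigma$ are negative at $\ld$, then $X^\ld=I^\phi w_\Sigma X^{w_\Sigma\ld}$.
\end{lemm}
\begin{proof}
The positive affine roots that $w_\Sigma$ makes negative are sums of elements of $\Sigma$, so they are negative at $\ld$.
Hence $I_\ld$ lies in the connected $\phi$-stable group $I'=I\cap w_\Sigma Iw_\Sigma^{-1}$.
If $g\in I$ and $\cL(g)\in I_\ld$, then Lang's theorem for $I'$ gives $g\in I^\phi I'$, so $g[\ld]\in I^\phi w_\Sigma I[w_\Sigma\ld]$.
As $\J$ preserves $X_\mu(b)$, Proposition \ref{lang} yields one inclusion.
The other follows from \eqref{B1}, because $w_\Sigma\ld$ is $\Sigma$-dominant.
\end{proof}

\section{The $\J$-stratification}\label{strata}

\subsection{Finiteness}

For $x\in X_\mu(b)$, the function $f_x$ takes values in $\cA$ by Proposition \ref{lang}.
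By its definition,
\begin{equation}\label{move}
[f_x(j')]\in Iw^{-1}I[f_x(j)]\qquad\text{if $j,j'\in\J$ and $j^{-1}j'\in IwI$.}
\end{equation}
In particular $f_x(j\omega i)=\omega^{-1}f_x(j)$ for $\omega\in\Omega^\phi$ and $i\in I^\phi$.
So $f_x$ is determined by the values $f_x(iw)$ with $i\in I^\phi$ and $w\in W_a^\phi$.

\begin{lemm}\label{finite}
Each $X^\ld$ is a finite union of strata, and the strata are locally closed.
\end{lemm}
\begin{proof}
By \eqref{B3} there is a finite set $\Lambda\subset\Y$ such that $f_x(iw)\in w^{-1}\Lambda$ for all $x\in X^\ld$, $i\in I^\phi$ and $w\in W_a^\phi$.
So there is an $r>0$, independent of $x$, $i$ and $w$, with $|a(f_x(iw))-a(w^{-1}e)|\le r$ for all affine roots $a$.

Suppose that $a(w^{-1}e)<-r$ for some $a\in\Delta$.
Since $\phi$ fixes $w^{-1}e$, this holds throughout the orbit $\Sigma$ of $a$, which is therefore proper.
Then $w'=ww_\Sigma$ is shorter than $w$, and all roots in $\Sigma$ exceed $r$ at $w'^{-1}e$.
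So $f_x(iw')$ is $\Sigma$-dominant, and $f_x(iw)=w_\Sigma f_x(iw')$ by \eqref{move} and \eqref{B1}.

Hence $f_x$ is determined by the $f_x(iw)$ for which $w^{-1}e$ lies in the bounded simplex $\{v\mid a(v)\ge-r\text{ for all }a\in\Delta\}$.
This leaves finitely many cosets $iwI^\phi$.
On each of them $f_x$ has finitely many possible values, and prescribing the value is a locally closed condition on $x$.
\end{proof}

\subsection{Strata Stable under the Iwahori Subgroup}

\begin{lemm}\label{rankone}
Let $\Sigma$ be a proper orbit and $\eta\in\cA$.
If $[\eta]\in Iw_\Sigma I[\eta]$, then $\eta$ is $\Sigma$-antidominant.
\end{lemm}
\begin{proof}
Suppose that $a(\eta)>0$ for some $a\in\Sigma$.
Let $J$ be the connected component of $a$ in the Dynkin diagram of $\Sigma$.
We claim that $J\subseteq\{a,\phi a\}$.
The diagram of $\Sigma$ is a vertex-transitive forest, so $J$ is either a vertex or an edge flipped by a power of $\phi$.
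Suppose it is an edge.
If the affine diagram is a tree, then $J$ is its central edge and is $\phi$-stable.
If the affine diagram is a cycle, then $\phi$ is a reflection.
In both cases $J=\Sigma=\{a,\phi a\}$, which proves the claim.

By the claim and \eqref{step}, $\eta$ is $J$-dominant.
Since $w_\Sigma=w_{\Sigma\setminus J}w_J$, the hypothesis together with \eqref{B1} and \eqref{B2} gives $\eta\in W_{\Sigma\setminus J}w_J\eta$.
The group $W_{\Sigma\setminus J}$ fixes $a$, so $a(\eta)=a(w_J\eta)\le0$, a contradiction.
\end{proof}

Call a stratum \emph{stable} if it is stable under $I^\phi$.
As $f_{jx}(j')=f_x(j^{-1}j')$, this means that its function is constant on the double cosets in \eqref{J1}.

\begin{prop}\label{rigid}
Let $S\subseteq X^\ld$ be a stable stratum with function $f$.
\begin{enumerate}[(1)]
\item Let $w=w'w_\Sigma$ in $W_a^\phi$, with $\Sigma$ a proper orbit and $\ell(w)=\ell(w')+\ell(w_\Sigma)$.
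Then $f(w)$ is the $\Sigma$-antidominant element of $W_\Sigma f(w')$.
\item $S$ is the only stable stratum in $X^\ld$, and $\ld$ is small.
\item Let $w\in W_a^\phi$.
If $w\in W_{\Pi(\ld)}$, then $f(w)=\ld$.
Otherwise $d(f(w))>d(\ld)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{J1} we can pick $j_1,j_2\in I^\phi w_\Sigma I^\phi$ with $j_1I^\phi\ne j_2I^\phi$.
Then $j_1^{-1}j_2$ lies in $\J\cap IW_\Sigma I$ but not in $I$, so it lies in $Iw_\Sigma I$.
Both $w'j_1$ and $w'j_2$ belong to $\J\cap IwI$, so $f$ takes the value $f(w)$ at both.
Now \eqref{move} gives $[f(w)]\in Iw_\Sigma I[f(w)]$, and $f(w)$ is $\Sigma$-antidominant by Lemma \ref{rankone}.
It lies in $W_\Sigma f(w')$ by \eqref{move} and \eqref{B2}.

(2) By (1), $f$ is determined by $f(1)=\ld$.
If $\ld$ were not small, Lemma \ref{nonsmall} would give $f(w_\Sigma)=w_\Sigma\ld$ for an orbit $\Sigma$ whose roots are negative at $\ld$.
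These roots are positive at $w_\Sigma\ld$, contrary to (1).

(3) Apply (1) successively along a reduced product $w=w_{\Sigma_1}\cdots w_{\Sigma_r}$.
Each step either keeps the value of $f$ or strictly increases $d$.
All steps keep the value if and only if $\ld$ is $\Sigma_i$-antidominant for every $i$.
This says that every $\Sigma_i$ lies in $\Pi(\ld)$, that is, $w\in W_{\Pi(\ld)}$.
\end{proof}

\subsection{The Classification of Parahoric Strata}\label{parahoric}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $\ld$ is small, then $X^\ld$ is irreducible by Proposition \ref{irr}.
If $X^\ld$ is irreducible, then by Lemma \ref{finite} it contains a unique dense stratum $S_\ld$.
This stratum is open in $X^\ld$ and is the only one of full dimension.
It is stable because $I^\phi$ preserves $X^\ld$.
Finally, if $X^\ld$ contains a stable stratum, then that stratum is unique and $\ld$ is small, by Proposition \ref{rigid} (2).
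So the stable strata are exactly the $S_\ld$ with $\ld\in\Asm$.
Since $\Omega$ normalizes $I$, we have $\omega S_\ld=S_{\omega\ld}$ for $\omega\in\Omega^\phi$.

Suppose that $j^{-1}S_\ld=S_{\ld'}$, where $j\in I^\phi w\omega I^\phi$ with $w\in W_a^\phi$ and $\omega\in\Omega^\phi$.
Then $w^{-1}S_\ld=S_{\omega\ld'}$.
So the functions $f$ and $f'$ of $S_\ld$ and $S_{\omega\ld'}$ satisfy $f(w)=\omega\ld'$ and $f'(w^{-1})=\ld$.
Proposition \ref{rigid} (3), applied to both, gives $d(\omega\ld')\ge d(\ld)\ge d(\omega\ld')$.
It follows that
\begin{equation}\label{conj}
w\in W_{\Pi(\ld)}\quad\text{and}\quad\omega\ld'=\ld.
\end{equation}

Take $\ld'=\ld$ in \eqref{conj}.
As $\Omega$ acts freely on $\Y$, we get $\omega=1$.
So the stabilizer of $S_\ld$ lies in $P=I^\phi W_{\Pi(\ld)}^\phi I^\phi$, the standard parahoric subgroup of type $\Pi(\ld)\subsetneq\Delta$.
Conversely, let $w\in W_{\Pi(\ld)}^\phi$.
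By Proposition \ref{rigid} (3), $w^{-1}S_\ld$ is a stratum in $X^\ld$.
It has full dimension, so it is $S_\ld$.
Hence the stabilizer is $P$.

In particular, a stratum is stable if and only if it is standard parahoric, and the first paragraph proves the equivalences in Theorem \ref{A}.
The assertion on orbits follows from \eqref{conj}.
Every parahoric subgroup of $\J$ is conjugate to a standard one, so every $\J$-orbit in $\Spar$ contains some $S_\ld$.
This gives the bijection.

The stratum $S_\ld$ is smooth and irreducible of dimension $\sharp R(\ld)$ by Propositions \ref{lang} and \ref{irr}.
It is quasi-affine because it is locally closed in the affine space $I[\ld]$.
The group $P$ stabilizes $\overline{S_\ld}=\overline{X^\ld}$.
If $j\in\J$ stabilizes this closure, then $S_\ld$ and $jS_\ld$ are both open and dense in it.
So these two strata meet, hence coincide, and $j\in P$.
\end{proof}

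\section{The Bijectivity of $\flat$}\label{numerical}

\subsection{Fixed Points in a Weyl Chamber}

Let $\cC\subset V$ be the open antidominant chamber.
We have $\ld_\alpha\ge0$ if and only if $\langle\alpha,\ld-e\rangle>0$.
So $m_\ld=\vp^\ld\epsilon_\ld$ is the unique $m\in\tW$ with $m(0)=\ld$ and $m^{-1}e\in\cC$.
The element
$$\psi_\ld=m_\ld^{-1}\phi\,m_\ld\in\vp^{\ld^\flat}W_0\,\sigma$$
of $\tW\rtimes\langle\sigma\rangle$ fixes the point $m_\ld^{-1}e\in\cC$.
This is a geometric form of the identity in \cite[\S3.2]{Sh}.

For $u\in\tW$, we have $m_{u\ld}=um_\ld$ exactly when no wall through $\ld$ separates $e$ from $u^{-1}e$.
In other words,
\begin{equation}\label{same}
m_{u\ld}=um_\ld\iff a(\ld)\ne0\text{ for all $a>0$ with $ua<0$.}
\end{equation}
If this holds and $u\in\tW^\phi$, then $\psi_{u\ld}=\psi_\ld$ and $(u\ld)^\flat=\ld^\flat$.
In particular, $\ld^\flat$ depends only on $\Omega^\phi\ld$.
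Note also that $\tW^\phi$ preserves $\cA$.

Since $X_\mu(b)\ne\emptyset$, the elements $b$ and $\vp^\mu$ have the same image in the $\sigma$-coinvariants $\Omega_\sigma$ of $\Omega=\tW/W_a$.
The Newton point $\nu_b$ is thus the central element congruent to $\mu^\diamond$ modulo the span of the coroots.
So for $\nu\in W_0\mu$, the condition $\nu^\diamond\le\nu_b$ says that $\nu^\diamond\le0$ in $V$.

If $\vp^\nu w\sigma$ fixes $y\in\cC$, then $\nu=y-w\sigma y\le y-\sigma y$ in $V$, because $\sigma y$ is antidominant.
Averaging gives $\nu^\diamond\le0$.
Hence the map in Theorem \ref{C} is well defined.

\begin{lemm}\label{expand}
Let $y,y'\in\cC$ and $\psi,\psi'\in\vp^\nu W_0\,\sigma$.
Then $\|\psi y-\psi'y'\|\ge\|y-y'\|$, and equality forces $\psi=\psi'$.
\end{lemm}
\begin{proof}
Write $\psi=\vp^\nu w\sigma$ and $\psi'=\vp^\nu w'\sigma$.
The left side is $\|\sigma y-w^{-1}w'\sigma y'\|$.
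Two points $z,z'$ of one open chamber satisfy $(z,uz')<(z,z')$ for all $u\in W_0\setminus\{1\}$.
Apply this to $z=\sigma y$ and $z'=\sigma y'$.
\end{proof}

\subsection{Injectivity}

\begin{prop}\label{inj}
If $\ld,\ld'\in\Asm$ and $\ld^\flat=\ld'^\flat$, then $\ld'\in\Omega^\phi\ld$.
\end{prop}
\begin{proof}
Lemma \ref{expand}, applied to the fixed points of $\psi_\ld$ and $\psi_{\ld'}$ in $\cC$, gives $\psi_\ld=\psi_{\ld'}$.
So $u=m_{\ld'}m_\ld^{-1}$ lies in $\tW^\phi$, sends $\ld$ to $\ld'$, and satisfies the conditions in \eqref{same}.
Write $u=\omega w_{\Sigma_r}\cdots w_{\Sigma_1}$ with $\omega\in\Omega^\phi$ and a reduced product.
Put $u_i=w_{\Sigma_i}\cdots w_{\Sigma_1}$ and $\ld_i=u_i\ld\in\cA$.

For $a\in\Sigma_i$, the root $u_{i-1}^{-1}a$ is positive and $u$ makes it negative.
So $a(\ld_{i-1})\ne0$ by \eqref{same}.
By \eqref{step}, the roots in $\Sigma_i$ all have the same sign at $\ld_{i-1}$.
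Thus Lemma \ref{nonsmall} applies to $\ld_{i-1}$ or to $\ld_i$, and one of $X^{\ld_{i-1}}$ and $X^{\ld_i}$ is a finite union of $\J$-translates of the other.

It follows that $\J X^\ld=\J X^{\ld'}$ and $\dim X^\ld=\dim X^{\ld'}$.
So some translate of $S_\ld$ is a stratum of full dimension in $X^{\ld'}$, and it must be $S_{\ld'}$.
Now apply Theorem \ref{A}.
\end{proof}

\subsection{Surjectivity}

The following proposition completes the proof of Theorem \ref{C}.

\begin{prop}
If $\nu\in W_0\mu$ and $\nu^\diamond\le0$ in $V$, then $\nu=\ld^\flat$ for some $\ld\in\Asm$.
\end{prop}
\begin{proof}
We first find an element of $\vp^\nu W_0\,\sigma$ with a fixed point in $\cC$.
Put $y_0=-e$.
If $y_n\in\cC$ lies on no affine wall, there is a unique $\theta_n\in\vp^\nu W_0\,\sigma$ such that $y_{n+1}=\theta_n^{-1}y_n$ lies in $\cC$, and $y_{n+1}$ again lies on no wall.
By Lemma \ref{expand},
$$\|y_n-y_{n+1}\|=\|\theta_ny_{n+1}-\theta_{n+1}y_{n+2}\|\ge\|y_{n+1}-y_{n+2}\|,$$
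with equality only if $\theta_n=\theta_{n+1}$.
All $hy_n$ lie in the coweight lattice, so these distances are eventually constant.
Hence $\theta_n$ equals a fixed element $\psi=\vp^\nu w\sigma$ for all $n\ge n_0$.

Let $r$ be the order of $w\sigma$ on $V$, and let $v$ be the orthogonal projection of $\nu$ to $V^{w\sigma}$.
Then $\psi^r$ is translation by $rv$.
Since $y_{n_0}-irv=y_{n_0+ir}\in\cC$ for all $i\ge0$, the vector $v$ is dominant.
So is $\sigma v=w^{-1}v$, whence $\sigma v=v$.
Therefore
$$\|v\|^2=(\nu,v)=(\nu^\diamond,v)\le0.$$
Thus $v=0$, and the average $y$ of $y_{n_0},\dots,y_{n_0+r-1}$ is a point of $\cC$ fixed by $\psi$.

Next we find an alcove stable under $\psi$.
As $y\in\cC$, no affine root vanishes at both $y$ and $0$.
So for small $t>0$ the point $(1-t)y$ lies in an alcove $\mathfrak c\subset\cC$.
An affine root $a$ is positive on $\mathfrak c$ if and only if either $a(y)>0$, or $a(y)=0$ and $a(0)>0$.
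This condition is invariant under $\psi$.
Indeed, if $a(y)=0$, then $\psi^{-1}a$ also vanishes at $y$.
So $a(0)$ and $(\psi^{-1}a)(0)=a(\nu)$ are non-zero integers that differ by at most $1$, and they have the same sign.
Hence $\psi\mathfrak c=\mathfrak c$.

Choose $m\in\tW$ taking $\mathfrak c$ to the base alcove.
Then $m\psi m^{-1}=b'\sigma$ with $b'\in\Omega$.
The elements $b'$, $\vp^\nu$ and $b$ have the same image in $\Omega_\sigma$.
After multiplying $m$ on the left by an element of $\Omega$, we may therefore assume that $m\psi m^{-1}=\phi$.
Put $\ld=m(0)$.
Then $m=m_\ld$ and $\psi=\psi_\ld$, so $\ld^\flat=\nu$ and $\ld\in\cA$.

If $\ld$ is not small, choose an orbit $\Sigma$ whose roots are negative at $\ld$.
Then $(w_\Sigma\ld)^\flat=\nu$ by \eqref{same}, and $d(w_\Sigma\ld)<d(\ld)$.
After finitely many such steps we reach a small cocharacter.
\end{proof}

\end{document}
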